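\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

\title{Generic complexes on the projective plane\\ and on del Pezzo surfaces}
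\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{tabular}{l}
{\large\bf Contents}\\[2mm]
1 -- Introduction\\
2 -- Deformations and filtrations\\
3 -- Generic complexes
\end{tabular}
\end{center}

\section{Introduction}

A torsion-free sheaf $E$ on $\PP_2$ is \emph{prioritary} if
$\Ext^2(E,E(-1))=0$. Hirschowitz and Laszlo \cite{HiLa} proved that the
prioritary sheaves with given rank and Chern classes form an irreducible
stack. Dr\'ezet \cite[Th\'eor\`eme A]{Dr} described its generic member when no
semistable sheaf exists. It is a direct sum of exceptional bundles and at most
one further semistable bundle, with a single exception up to twist: for
$c_1=0$, $c_2=1$ it is $\cO^{r-2}\oplus\cV_x$, where $\cV_x$ is the non-split
extension of the ideal sheaf $\cI_x$ of a point by $\cO$.

We show that a decomposition of this kind needs none of the hypotheses. The
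object need not be prioritary, or torsion-free, or even a sheaf, and the plane
can be replaced by any smooth complex del Pezzo surface $X$. Let $K$ be the
canonical class. Stability always refers to $-K$. An object of the bounded
derived category $D^b(X)$ is called \emph{generic} if it is a very general
member of an irreducible component of a complete family (see \S2.1). Every
object deforms to a generic one. Examples are the very general points of any
component, reduced or not, of the stack of coherent sheaves, or of a variety of
modules over the Beilinson algebra.

The bundle $\cV_x$ turns out to be the first term of a series. Let
$L_1,\dots,L_m$ ($m\geq1$) be line bundles. Let $Z_0,\dots,Z_m$ be pairwise
disjoint finite subsets of $X$, of cardinalities $z_0,\dots,z_m$, with
$z_1,\dots,z_{m-1}>0$. A \emph{chain} of type $(L_j;z_j)$ is an object $F$ with
a filtration whose factors, starting from the subobject, are
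$$\cO_{Z_0}[-1],\quad L_1,\quad \cO_{Z_1}[-1],\quad L_2,\quad\dots,\quad L_m,
\quad\cO_{Z_m}[-1],$$
and whose connecting maps $L_j\to\cO_{Z_{j-1}}$ and $\cO_{Z_j}\to L_j[2]$ are
non-zero at each point of $Z_{j-1}$, resp.\ $Z_j$. Then $\cH^0(F)$ is
torsion-free of rank $m$ and singular exactly along $Z_0$, we have
$\cH^1(F)=\cO_{Z_m}$, and there is no other cohomology. For $m=1$ we get
$\cI_{Z_0}\otimes\cI_{Z_1}^\vee\otimes L_1$, where $^\vee$ is the derived dual.
Put
$$D_j=c_1(L_j)-c_1(L_{j+1}),\qquad g(D)=1+\tfrac12D\cdot(D+K).$$
The chain, or its type, is \emph{admissible} if
$$D_j\ \text{ is nef}\qquad\text{and}\qquad z_{j-1}+z_j+z_{j+1}\ \leq\ g(D_j)
\qquad(1\leq j<m).$$
On $\PP_2$, if $D_j$ has degree $d_j\geq 0$, the bound is $(d_j-1)(d_j-2)/2$.
An admissible chain with some $D_j=0$ has $m=2$ and $(z_0,z_1,z_2)=(0,1,0)$, so
it is $\cV_x\otimes L_1$.

\begin{thmA}
Let $X$ be a del Pezzo surface and $E$ a generic object of $D^b(X)$. Then
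$E\simeq E_1\oplus\dots\oplus E_n$, where $\Ext^1(E_i,E_j)=0$ for $i\neq j$ and
each $E_i$ is a shift of one of the following:
\begin{enumerate}
\item a $\mu$-stable vector bundle;
\item a line bundle on a smooth connected curve, or the structure sheaf of a
point;
\item an admissible chain;
\item a pure sheaf of dimension one whose support is, as a set, a $(-1)$-curve.
\end{enumerate}
In particular, outside a finite set, $E$ is the direct sum of its shifted
cohomology sheaves.
\end{thmA}

Several special cases are known. Besides \cite{Dr}, the closest are due to
Str{\o}mme \cite{St} and Walter \cite{Wa}. They found all components of the
stacks of rank $2$ bundles on $\PP_2$, and of rank $2$ torsion-free sheaves on
$\PP_2$ and on ruled surfaces without negative curves. The chains with $m=2$ and
$Z_2=\emptyset$ appear there, with the same inequality. Kuleshov and Orlov
\cite{KO} treated exceptional objects and rigid bundles on del Pezzo surfaces,
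and the idea of restricting to an anticanonical curve comes from their work.
Coskun and Huizenga \cite{CH} determined the Harder--Narasimhan filtration of
generic prioritary sheaves on Hirzebruch surfaces, and Levine and Zhang
\cite{LZ} studied the existence of stable sheaves on del Pezzo surfaces of
degree at least $3$. Our main tool is Proposition \ref{hecke}: a certain
elementary transformation along an anticanonical curve takes generic objects to
generic objects. It replaces the assumption $\Ext^2(E,E)=0$.

Dr\'ezet deduced from his theorem that there is no fine moduli space containing
a prioritary sheaf when there is no semistable sheaf
\cite[Th\'eor\`eme B]{Dr}. Here is the corresponding consequence of Theorem A.

\begin{thmB}
Let $E\in D^b(X)$ satisfy $\Hom(E,E)=\CC$ and $\Ext^{-1}(E,E)=0$. Then $E$
deforms to a shift of a stable sheaf or of a complex
$\cI_{Z}\otimes\cI_{W}^\vee\otimes L$, with $Z,W$ disjoint finite sets and $L$ a
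line bundle. Hence the class of $E$ in $K_0(X)$ is, up to sign, that of a stable
sheaf.
\end{thmB}

Theorem A has a converse.

\begin{thmC}
{\rm 1 --} Every sheaf of kind $1$ or $2$ deforms to a generic object of the
same kind. For each admissible type, the chains of that type form an
irreducible family, whose very general member is generic.

{\rm 2 --} Let $E_1,\dots,E_n$ be indecomposable. Then $E_1\oplus\dots\oplus E_n$
is generic if and only if the tuple $(E_1,\dots,E_n)$ is generic and
$\Ext^1(E_i,E_j)=0$ for $i\neq j$.
\end{thmC}

Part 2 is formal. It is the analogue of the canonical decomposition of Kac
\cite{Ka} and of Crawley-Boevey and Schr\"oer \cite{CBS}. On $\PP_2$ and
$\PP_1\times\PP_1$ there is no $(-1)$-curve, so Theorems A and C give the exact
list of indecomposable generic objects. For instance, on $\PP_2$ the chains with
$L_j=\cO(-4j)$ and all $z_j=1$ give such objects in every rank, and they are
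neither sheaves nor duals of sheaves.

Two questions are not settled here. First, we do not determine which sheaves of
kind 4 are generic. This kind cannot be dropped: if $e$ is a $(-1)$-curve, then
$\cO_{2e}$ is rigid and indecomposable. Secondly, we do not translate the
vanishing of $\Ext^1(E_i,E_j)$ into numerical conditions. For stable sheaves on
$\PP_2$, see \cite{CHK}. Note also that Theorem A fails on a weak del Pezzo
surface with a $(-2)$-curve $\Gamma$: the spherical twist of $\cO$ by
$\cO_\Gamma$ is exceptional, hence generic, and its cohomology sheaves are $\cO$
and $\cO_\Gamma$.

\bigskip
\noindent{\bf Notation}

\medskip
The slope is $\mu=-K\cdot c_1/\mathrm{rank}$. We write $\hom$ and $\ext^i$ for
dimensions, and $\chi(A,B)=\sum(-1)^i\ext^i(A,B)$. Serre duality reads
$\Ext^i(A,B)\simeq\Ext^{2-i}(B,A(K))^*$. If $A$ and $B$ are $\mu$-semistable
torsion-free sheaves of the same slope, then Serre duality and Riemann--Roch give
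\begin{equation}\label{same}
\Ext^2(A,B)=0,\qquad\chi(A,B)=\chi(B,A).
\end{equation}
We fix a smooth curve $C\in|-K|$. It is ample and of genus one. Restrictions to
$C$ are derived.

\section{Deformations and filtrations}

\subsection{Generic objects}

Let $k\subset\CC$ be a countable algebraically closed field over which $X$ and
$C$ are defined. Put $R=\CC[[t]]$, and let $\Omega$ be an algebraic closure of
$\CC((t))$. A \emph{deformation} of $E$ is a perfect complex $\cE$ on
$X\times\Spec R$ together with an isomorphism of its closed fibre with $E$. Its
fibre over $\Omega$ is denoted by $E_\eta$.

Two objects, over $\CC$ or $\Omega$, are \emph{conjugate} if a $k$-isomorphism
of the base fields carries one to the other. Every isomorphism between countable
subfields of $\CC$ and $\Omega$ extends to an isomorphism $\CC\simeq\Omega$, so
$E\otimes\Omega$ is conjugate to $E$. Conjugation fixes $C$, the line bundles and
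the $(-1)$-curves. It preserves Chern classes, stability and dimensions of $\Ext$
groups. We say that $E$ \emph{deforms to} every conjugate of every $E_\eta$, and
that $E$ is \emph{generic} if it deforms only to its own conjugates. The same
definitions apply to finite tuples of objects. Shifts and duals of generic
objects are generic.

A perfect complex $\cE$ on $X\times S$, with $S$ of finite type over $k$, is a
\emph{complete family} if, for all $s\in S(\CC)$, every deformation of $\cE_s$ is
induced by an arc $\Spec R\to S_\CC$ centred at $s$. Every object lies in such a
family. Indeed $X$ has a tilting bundle $P$ \cite{HP}, so every object is a
bounded complex of sums of summands of $P$. Take for $S$ the scheme of all
differentials on the underlying graded bundle. This family is complete because
the minimal complex representing a deformation reduces modulo $t$ to the minimal
complex representing its closed fibre.

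\begin{lemma}\label{gen}
Let $\cE$ be a complete family. Then $\cE_s$ deforms exactly to the conjugates
of those $\cE_{s'}$ for which the image of $s$ in the $k$-scheme $S$ lies in the
closure of the image of $s'$. Hence ``deforms to'' is transitive, the fibres
over the generic points of $S$ are generic, and every object or tuple deforms to
a generic one.
\end{lemma}

\begin{proof}
Geometric points with the same image in $S$ have conjugate fibres, and the
generic point of an arc specializes to its centre. Conversely, given $s'$, join
$s$ to $s'$ by an irreducible complex curve inside the closure of the image of
$s'$, and take a branch of this curve at $s$.
\end{proof}

\subsection{Deformations of triangles}

\begin{lemma}\label{lift}
Let $A\to E\to B$ be an exact triangle on $X$ or on $C$.

{\rm (i)} If $\Ext^2(B,A)=0$, any two deformations of $A$ and $B$ extend to a
deformation of the triangle.

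{\rm (ii)} If $\Ext^1(A,B)=0$, any deformation of $E$ extends to a deformation
of the triangle.
\end{lemma}

\begin{proof}
(i) Call the deformations $\cA$ and $\cB$. The complex $\RHom(\cB,\cA)$ is
perfect over $R$, with closed fibre $\RHom(B,A)$. Nakayama's lemma gives
$\Ext^2(\cB,\cA)=0$, so $\Ext^1(\cB,\cA)\to\Ext^1(B,A)$ is onto.

(ii) Represent the triangle by a degreewise split exact sequence of bounded
below complexes of injectives. The endomorphisms of $E$ preserving $A$ form a dg
subalgebra of $\RHom(E,E)$, with quotient $\RHom(A,B)$. The inclusion is thus
surjective on $H^1$ and injective on $H^2$, so it induces a smooth morphism of
deformation functors. Hence the triangle deforms compatibly over all $R/t^n$.
Grothendieck's existence theorem for complexes \cite{Li} gives a deformation over
$R$.
\end{proof}

By induction, (i) applies to any filtration whose factors $G_1,\dots,G_n$ satisfy
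$\Ext^2(G_j,G_i)=0$ for $i<j$. It also applies after grouping consecutive
factors. The next lemma is part 2 of Theorem C.

\begin{lemma}\label{sum}
A direct sum $E$ of indecomposable objects $E_1,\dots,E_n$ is generic if and
only if $(E_1,\dots,E_n)$ is generic and $\Ext^1(E_i,E_j)=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $E$ be generic. If $E=A\oplus B$ and $B\to N\to A$ is a non-split triangle,
then $E$ deforms to $N$. The identity of $A$ does not lift to $N$, so
$$\hom(N,N)\leq\hom(A,N)+\hom(B,N)<\hom(A,E)+\hom(B,E)=\hom(E,E).$$
This is impossible, so $\Ext^1(A,B)=0$. Next deform $(E_i)$ to a generic tuple
$(E_i')$. Deforming one summand at a time and applying the Krull--Schmidt theorem
to conjugacy classes, we see that $E'_i$ is conjugate to $E_i$, hence
indecomposable. As $\bigoplus E_i'$ is conjugate to $E$, the tuple $(E_i)$ is
conjugate to a permutation of $(E_i')$, and so it is generic.

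Conversely, suppose that the groups $\Ext^1(E_i,E_j)$ vanish. By Lemma
\ref{lift}(ii), every deformation of $E$ is an iterated extension of deformations
of the $E_i$. These extensions split by Nakayama's lemma.
\end{proof}

\subsection{The canonical filtration}

A \emph{piece of degree $i$} is an object $G[-i]$, where the sheaf $G\neq0$ is
zero-dimensional, or pure of dimension one, or torsion-free and $\mu$-semistable.
We order pieces by increasing degree, then by increasing dimension, then (in
dimension two) by decreasing slope. If $G$ strictly precedes $G'$, then
$\Hom(G,G')=0$. Since $G$ also strictly precedes $G'(K)$, we get
\begin{equation}\label{ext2}
\Ext^2(G',G)=0.
\end{equation}
Every object $E$ has a unique filtration whose factors $G_1,\dots,G_n$ are pieces
in strictly increasing order. It is built from the cohomology sheaves, their
torsion filtrations and the Harder--Narasimhan filtrations. A \emph{cut} of $E$
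is a triangle $A\to E\to B$ in which $A$ is a step of this filtration.

We use the same words on $C$. There the pieces are the shifts of torsion sheaves
and of semistable bundles.

\begin{lemma}\label{semi}
On $X$ or on $C$, no piece of $E_\eta$ strictly precedes the first piece of $E$.
On $C$, no piece of $E_\eta$ strictly follows the last piece of $E$.
\end{lemma}

\begin{proof}
Let $i$ be the lowest degree in which $E$ has cohomology. The triangle
$\cE\xrightarrow{t}\cE\to E$ shows that $\cH^j(\cE)=0$ for $j<i$, and that
$\cH^i(\cE)$ is $R$-flat with closed fibre contained in $\cH^i(E)$. In a flat
family it is an open condition to have no zero-dimensional subsheaf, and also to
be torsion-free with $\mu_{\max}$ at most a given number. This proves the first
assertion. The second follows because duality on $C$ reverses the order of
pieces.
\end{proof}

For sheaves, the first part of the next lemma goes back to \cite{DLP} and
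\cite[Proposition 0.4]{Wa}.

\begin{lemma}\label{pieces}
If $E$ is generic, so is the tuple of its pieces, and so is $B$ for every cut
$A\to E\to B$.
\end{lemma}

\begin{proof}
A deformation of a piece is a piece in the same position. By \eqref{ext2} and
Lemma \ref{lift}(i), deformations of the $G_j$ extend to a deformation of $E$.
The $G_{j,\eta}$ are then the pieces of $E_\eta$, which is conjugate to $E$.
Likewise a deformation of $B$ extends to $E$ with $A$ constant, and by Lemma
\ref{semi} the triangle $A\otimes\Omega\to E_\eta\to B_\eta$ is the corresponding
cut of $E_\eta$.
\end{proof}

\subsection{Generic pieces}

\begin{lemma}\label{restr}
Let $C'\in|-K|$ be smooth. Let $G$ be a $\mu$-stable bundle, or a stable sheaf of
dimension one whose support does not contain $C'$. Then every deformation of
$G|_{C'}$ with constant determinant comes from a deformation of $G$.
\end{lemma}

\begin{proof}
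We have $\Ext^2(G,G)=0$, and an exact sequence
$$\Ext^1(G,G)\longrightarrow\Ext^1_{C'}(G|_{C'},G|_{C'})\longrightarrow
\Ext^2(G,G(K))=\CC.$$
Since $H^1(\cO_X)=0$, the image of the first map lies in the kernel of the trace
to $H^1(\cO_{C'})$. The trace is non-zero by Serre duality, so the image equals
this kernel. Restriction is therefore a smooth morphism to the functor of
deformations with constant determinant.
\end{proof}

\begin{lemma}\label{tf}
Let $M$ be a generic $\mu$-semistable torsion-free sheaf. Then either
$M=\cI_Z\otimes L$ with $Z$ reduced, or $M$ is a direct sum of $\mu$-stable
bundles and bundles $\cV_x\otimes L$. Moreover $M|_C$ is a semistable bundle.
\end{lemma}

\begin{proof}
In rank one this follows from the irreducibility of the Hilbert scheme of points.
Suppose that $M$ has rank $r\geq2$.

First, $M$ is locally free. By \eqref{same},
$H^2(\sHom(M,M))=\Ext^2(M^{**},M^{**})=0$, so deformations of the stalks of $M$
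at its singular points extend to $M$. Such a stalk is the cokernel of an
$(r+a)\times a$ matrix $\varphi$. The matrices of non-maximal rank have
codimension $r+1\geq3$. Hence for a general constant matrix $\psi$, the
deformation $\varphi+t\psi$ has locally free general fibre.

By Lemma \ref{sum} we may now assume that $M$ is indecomposable. Suppose that it
is not $\mu$-stable. There is then a non-split exact sequence
$0\to A\to M\to B\to0$ of torsion-free sheaves of the same slope, with $A$
$\mu$-stable. We may choose it so that
\begin{equation}\label{AB}
(A,B)\ \text{ is generic}\qquad\text{and}\qquad\Ext^1(A,B)=0.
\end{equation}
To see this, place $M$ over the generic point of a smooth complete family $S$, an
open subset of a Quot scheme. The component of the relative Quot scheme
$Y\to S$ that contains our sequence dominates $S$. Replace the sequence by one
lying over the generic point of this component; this replaces $M$ by a conjugate.
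By \eqref{same} and Lemma \ref{lift}(i), every deformation of $(A,B)$ comes from
an arc in $Y$, so $(A,B)$ is generic. By generic smoothness the tangent map of
$Y\to S$ is onto, so $\Ext^1(M,M)\to\Ext^1(A,B)$ is zero
\cite[Proposition 2.2.7]{HL}. This map is onto by \eqref{same}, which proves
\eqref{AB}.

Now \eqref{same} gives $\hom(B,A)-\ext^1(B,A)=\hom(A,B)\geq0$. As
$\Ext^1(B,A)\neq0$, there is a non-zero map $f:B\to A$. Its image $A'$ has finite
colength in $A$, and its kernel is zero or $\mu$-semistable of the same slope.
Hence $\Ext^1(B,B)\to\Ext^1(B,A')$ is onto. By \eqref{AB}, $\hom(B,A)$ does not
drop when $B$ is deformed, so $f$ extends to every deformation of $B$. Since $B$
is unobstructed, $f_*:\Ext^1(B,B)\to\Ext^1(B,A)$ is zero. It follows that
$$0\neq\Ext^1(B,A)\hookrightarrow\Ext^1(B,A/A').$$
So $B$ is not locally free. Being generic, it has rank one. Therefore $A$ is a
line bundle $L$, and $B\simeq A'=\cI_Z\otimes L$ with $Z\neq\emptyset$. Finally
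$H^1(\cI_Z)=\Ext^1(A,B)=0$, so $Z$ is a point $x$ and $M=\cV_x\otimes L$.

It remains to restrict to $C$. For a generic $\cV_x$ we have $x\notin C$, so
$\cV_x|_C$ is an extension of $\cO_C$ by itself. For a $\mu$-stable bundle use
Lemma \ref{restr}: the bundles on $C$ of given rank and determinant form an
irreducible stack, which contains semistable bundles \cite{At}.
\end{proof}

\begin{lemma}\label{curves}
A generic pure sheaf $T$ of dimension one is a direct sum of line bundles on
smooth connected curves other than $C$ and of sheaves supported on
$(-1)$-curves.
\end{lemma}

\begin{proof}
Here supports are Fitting supports.

(a) \emph{A pure sheaf with reduced support $D$ deforms to a line bundle on a
general member of $|D|$, and this member is smooth.} We argue as in \cite{AIK}.
Up to twist, the sheaf is the ideal of a subscheme $Z\subset D$ of some length
$n$. The scheme $\mathrm{Hilb}^n(D)$ is cut out locally by $n$ equations in
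$\mathrm{Hilb}^n(X)$, so its components have dimension at least $n$. The
subschemes meeting the singular locus of $D$ form a set of dimension less than
$n$, because the punctual Hilbert scheme of length $l$ has dimension $l-1$
\cite{Br}. So the sheaf deforms to a line bundle on $D$. This extends to any
deformation of $D$, as $H^2(\cO_D)=0$.

On a del Pezzo surface, $|D|=|N|+\sum m_ie_i$, where $N$ is nef and the $e_i$ are
disjoint $(-1)$-curves orthogonal to $N$. Here $m_i=1$, since $D$ is reduced. The
system $|N|$ has no base point unless $N=-K$ and $K^2=1$ (see \cite{Ha}). In all
cases the general member of $|D|$ is smooth.

(b) \emph{A stable sheaf deforms to one with reduced support.} Choose $C'$ as in
Lemma \ref{restr}. A torsion sheaf on $C'$ deforms with constant determinant to
the structure sheaf of a divisor, and then to that of a reduced divisor. So we
can make the support meet $C'$ transversally. It is then reduced, because $C'$ is
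ample.

(c) Filter $T$ with stable factors $T_1,\dots,T_n$ of non-increasing slopes. Then
$\Ext^2(T_j,T_i)=\Hom(T_i,T_j(K))^*=0$ for $i<j$, so we may deform the $T_i$
freely. A smooth connected curve moves unless it is a $(-1)$-curve. By (a) and
(b) we may thus assume that $T_i$ is a line bundle on a smooth connected curve
$\Gamma_i\neq C$, and that only $(-1)$-curves are repeated among the $\Gamma_i$.

It remains to see that distinct $\Gamma_i$ are disjoint. If not, choose $i<j$
with $\Gamma_i\neq\Gamma_j$, $\Gamma_i\cap\Gamma_j\neq\emptyset$ and $j-i$
minimal. For $i<l<j$, the curve $\Gamma_l$ is then disjoint from
$\Gamma_i\cup\Gamma_j$. So the subquotient with factors $T_i,\dots,T_j$ has a
direct summand with support $\Gamma_i+\Gamma_j$. By (a), this summand deforms to
a line bundle on a smooth connected curve. The deformation extends to $T$ and
lowers the number of components of its support, counted with multiplicity. This
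is a contradiction.
\end{proof}

The \emph{special points} of a zero-dimensional piece are the points of its
support. Those of a torsion-free piece are its singular points. A piece of
dimension one has none.

\begin{proposition}\label{position}
Let $E$ be generic. Its zero-dimensional pieces are shifts of structure sheaves
of reduced finite sets. The special points of a piece avoid $C$, the
$(-1)$-curves, the supports of the other torsion pieces and the special points of
the other pieces. Every cut $A\to E\to B$ restricts to a cut of $E|_C$.
\end{proposition}

\begin{proof}
The tuple of pieces is generic by Lemma \ref{pieces}. A zero-dimensional sheaf on
a smooth surface deforms to the structure sheaf of a reduced set \cite{EL}, and
we can move the special points of one piece while fixing the other pieces. By
Lemmas \ref{tf} and \ref{curves}, a piece of dimension $0$, $1$ or $2$ restricts
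respectively to zero, to a shifted torsion sheaf, or to a shifted semistable
bundle of the same slope.
\end{proof}

\section{Generic complexes}

\subsection{Elementary transformations along $C$}

\begin{proposition}\label{hecke}
Let $E$ be generic and let $A\to E\to B$ be a cut. Then there is a generic
object $N$ with a cut $A(C)\to N\to B$.
\end{proposition}

\begin{proof}
Let $\iota:C\to X$ be the inclusion. Define $N$ by the triangle
\begin{equation}\label{elem}
N(-C)\longrightarrow E\longrightarrow\iota_*(B|_C).
\end{equation}
The octahedral axiom gives a triangle $A\to N(-C)\to B(-C)$. Its twist
$A(C)\to N\to B$ is a cut, because twisting by $C$ raises slopes.

By duality for $\iota$, the connecting map of \eqref{elem} is an element
$$u\in\Hom(\iota_*(B|_C),N(-C)[1])=\Hom_C(B|_C,N|_C).$$
The composite of $u$ with $N|_C\to B|_C$ corresponds in the same way to the
triangle $B(-C)\to B\to\iota_*(B|_C)$, so it is an isomorphism. Hence the cone of
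$u$ is $A(C)|_C$. By Serre duality on $C$ and Proposition \ref{position},
$$\Ext^1_C(B|_C,A(C)|_C)=\Hom_C(A(C)|_C,B|_C)^*=0.$$

Let $\cN$ be any deformation of $N$. By Lemma \ref{lift}(ii), $u$ extends to a
map $\cS\to\cN|_C$, where $\cS$ is a deformation of $B|_C$. This map defines a
deformation
$$\cN(-C)\longrightarrow\cE\longrightarrow\iota_*\cS$$
of \eqref{elem}. The fibre of the adjoint map $\cE|_C\to\cS$ is a deformation of
$A|_C$. By Lemma \ref{semi}, $E_\eta|_C\to S_\eta$ is therefore the quotient in a
cut of $E_\eta|_C$, made at the same place as the cut $E|_C\to B|_C$.

Since $E$ is generic, a conjugation carries $E_\eta$ to $E$. Cuts are unique, so
it carries the map $E_\eta\to\iota_*S_\eta$ to the map $E\to\iota_*(B|_C)$. Hence
it carries $N_\eta$ to $N$.
\end{proof}

\begin{corollary}\label{split}
Let $A\to E\to B$ be a cut of a generic object. If the sheaf $\sExt^1(B,A)$ is
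zero, then $\Ext^1(B,A)=0$, and so $E\simeq A\oplus B$.
\end{corollary}

\begin{proof}
By Serre's vanishing theorem, $\Ext^1(B,A(nC))=0$ for $n\gg0$. Suppose that this
holds for some $n\geq1$. Applying Proposition \ref{hecke} $n$ times gives a
generic extension of $B$ by $A(nC)$, which must be $A(nC)\oplus B$. By Lemma
\ref{sum}, $\Ext^1(A(nC),B)=0$. By Serre duality, $\Ext^1(B,A((n-1)C))=0$. We
conclude by descending induction.
\end{proof}

\subsection{Proof of Theorem A}

Let $G_1,\dots,G_n$ be the pieces of the generic object $E$. We say that
$G_{l-1}$ and $G_l$ are \emph{linked} if $G_{l-1}$ is torsion-free, of degree $i$
say, and $G_l$ is either torsion-free of degree $i$ and not locally free, or
zero-dimensional of degree $i+1$.

\begin{lemma}\label{link}
Suppose that $G_{l-1}$ and $G_l$ are linked, and let $H$ be the subquotient of
$E$ with these two pieces.

{\rm (i)} Near each special point $x$ of $G_l$, the extension $H$ is non-split,
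and it is isomorphic to a complex of free modules in degrees $\geq i$.

{\rm (ii)} The piece $G_{l-1}$ has rank one.
\end{lemma}

\begin{proof}
We may assume that $i=0$.

(i) The sheaf $G_{l-1}$ is free at $x$, of rank $r$ say, and the stalk of
$\sExt^1(G_l,G_{l-1})$ at $x$ is $\CC^r$. The map
$\Ext^1(G_l,G_{l-1})\to H^0(\sExt^1(G_l,G_{l-1}))$ is onto. This is clear if
$G_l$ is zero-dimensional. Otherwise it follows from
$H^2(\sHom(G_l,G_{l-1}))=\Ext^2(G_l^{**},G_{l-1}^{**})=0$. Any deformation of the
extension class of $H$ extends to $E$, so this class is non-zero at $x$. By the
Koszul complex, near $x$ the object $H$ is then $\cO^{r+1}$ if $G_l$ is
torsion-free, and $\cO^{r-1}\oplus[\cO^2\to\cO]$, in degrees $0$ and $1$, if
$G_l$ is zero-dimensional.

(ii) Refine the filtration by replacing each piece $\cI_Z\otimes L$ by the two
factors $\cO_Z[-1]$, $L$, and likewise in the other degrees. Between the
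one-dimensional pieces of degrees $0$ and $1$, the factors are now
$$\cO_{W_0}[-1],\quad M_1,\quad\cO_{W_1}[-1],\quad\dots,\quad M_q,\quad
\cO_{W_q}[-1],$$
where the $M_a$ are $\mu$-semistable bundles of decreasing slopes and the $W_a$
may be empty. In the dual filtration of $E^\vee$ they become
$$\cO_{W_q}[-1],\quad M_q^*,\quad\dots,\quad\cO_{W_1}[-1],\quad M_1^*,\quad
\cO_{W_0}[-1],$$
again between one-dimensional pieces of degrees $0$ and $1$. By (i), the
connecting maps $M_a^*\to\cO_{W_a}$ are onto. The same holds in every degree, so
their kernels are pieces of $E^\vee$. As $E^\vee$ is generic, Lemma \ref{tf} shows
that $M_a$ has rank one whenever $W_a\neq\emptyset$.
\end{proof}

Consider a cut $A\to E\to B$ between two pieces that are not linked. We claim
that $\sExt^1(B,A)=0$. Let $x\in X$, and suppose that $\sExt^1(G_l,G_j)_x\neq0$
for a piece $G_j$ of $A$, of degree $i$, and a piece $G_l$ of $B$, of degree
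$i'\geq i$. Then $x$ lies in the support of $G_j$, and the sheaf underlying $G_l$
has projective dimension at least $1+i'-i$ at $x$. The piece $G_l$ cannot have
dimension one: we would have $i'=i$, and $G_j$ would be zero-dimensional with
support disjoint from that of $G_l$. So $x$ is a special point of $G_l$, which is
either torsion-free with $i'=i$ or zero-dimensional with $i'=i+1$.

By Proposition \ref{position}, $x$ determines $l$, and $G_j$ is torsion-free.
Hence $G_{l-1}$ is torsion-free of degree $i$ and linked to $G_l$, so it is a
piece of $B$. Group $G_{l-1}$ and $G_l$ into one factor $H$. Since $A$ has no
cohomology in degrees $>i$, Lemma \ref{link}(i) gives $\sExt^1(H,A)_x=0$. The
other pieces of $B$ contribute nothing at $x$. This proves the claim.

By Corollary \ref{split}, all these cuts split. So $E$ is the direct sum of the
subquotients formed by the maximal strings of linked pieces. A string with one
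piece is described by Lemmas \ref{tf} and \ref{curves} and Proposition
\ref{position}; note that $\cI_Z\otimes L$ and $\cV_x\otimes L$ are admissible
chains. By Lemmas \ref{tf} and \ref{link}, a longer string is a shift of a chain
with $\mu(L_1)>\dots>\mu(L_m)$. Such a chain is indecomposable. Indeed, in a
decomposition each piece of rank one and each point of $Z_m$ belongs to a single
summand, and Lemma \ref{link}(i) forces these summands to coincide. It is
therefore generic, by Lemma \ref{sum}, which also gives the vanishing of
$\Ext^1(E_i,E_j)$.

We have proved Theorem A except for the following point.

\begin{lemma}
A generic chain $F$ with $\mu(L_1)>\dots>\mu(L_m)$ is admissible.
\end{lemma}

\begin{proof}
Removing the first piece of $F$ leaves a generic chain, by Lemma \ref{pieces}.
The dual of $F$ is a generic chain with the same $D_j$ and $z_j$ in reverse
order. So we may assume that $m=2$. Put $D=D_1$ and $z=z_0+z_1+z_2$.

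\emph{The inequality.} This is a dimension count, as in \cite{Wa}. Consider the
cut $A\to F\to B$ with $A=\cI_{Z_0}\otimes L_1$ and
$B=\cI_{Z_1}\otimes\cI_{Z_2}^\vee\otimes L_2$. All $\Ext$ groups between factors
of a chain lie in degrees $0,1,2$. So $F$ is a point of the algebraic stack of
complexes without negative self-extensions \cite{Li}, and this stack has
dimension at least $-\chi(F,F)$ at $F$. As $F$ is generic, the chains of its type
are dense near $F$. They depend on at most $2z+\ext^1(B,A)-1$ parameters, and
their automorphism groups have dimension at least $1+\hom(B,A)$. Since
$\Ext^2(B,A)=0$, we get
$$-\chi(F,F)\leq2z-2-\chi(B,A)=-\chi(A,A)-\chi(B,B)-\chi(B,A).$$
Hence $0\leq\chi(A,B)=g(D)-z$.

\emph{Nefness.} We have $\chi(\cO(K+D))=g(D)\geq1$ and $H^0(\cO(-D))=0$. So $K+D$
is effective, and so is $D$. If $D$ is not nef, there is a $(-1)$-curve $e$ with
$D\cdot e<0$. The class $K+e$ is not effective, so $e-D$ and $K+e-D$ are not
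effective either.

Let $P=\cI_{Z_2}^\vee\otimes L_2$ be the quotient of $F$ formed by its last two
factors. Let $N$ be the fibre of the composite $f:F\to P\to P(e)$. The $Z_j$ avoid
$e$, so $N$ has a filtration with factors
$$\cO_{Z_0}[-1],\quad L_1,\quad\cO_{Z_1}[-1],\quad Q[-1],\qquad
\text{where }Q=L_2(e)|_e.$$
As $H^2(\cO(D-e))=H^1(\cO_e)=0$, we have $\Ext^2(P(e),N)=0$. Deform $N$ to a
generic object $N_\eta$, keeping $P(e)$ constant. By Lemma \ref{lift}(i),
$N_\eta$ is the fibre of a map $f_\eta:F_\eta\to P(e)$, which is non-zero at the
generic point of $X$. Here $F_\eta$ is conjugate to $F$.

Outside a finite set disjoint from $e$, $F_\eta$ is an extension of $L_2$ by $L_1$
and $P(e)=L_2(e)$. There $f_\eta$ kills $L_1$, because $e-D$ is not effective. So
it induces the canonical map $L_2\to L_2(e)$, up to a non-zero scalar. Near $e$,
the cohomology sheaves of $N_\eta$ are therefore $L_1$ in degree $0$ and $Q$ in
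degree $1$. The decomposition proved above gives $N_\eta=N'\oplus Q[-1]$, with
$N'\simeq L_1$ near $e$. But then
$$\Ext^1(N',Q[-1])=\Hom(L_1|_e,Q)=H^0(\cO_e(-D\cdot e-1))\neq0,$$
which contradicts Lemma \ref{sum}.
\end{proof}

\subsection{Proof of Theorem C}

Part 2 is Lemma \ref{sum}. Kinds 1 and 2 are preserved by deformation, so the
assertion about them follows from Lemma \ref{gen}. Since $H^1(\cI_x)=0$, Lemma
\ref{lift}(ii) shows that $\cV_x$ deforms only to bundles $\cV_y$. This settles
the admissible types with some $D_j=0$.

Now fix an admissible type with all $D_j\neq0$. The inequality $g(D_j)\geq1$ gives
$D_j^2\geq-K\cdot D_j>0$. So the classes $D_{ij}=D_i+\dots+D_{j-1}$, $i<j$, are
nef and big. By the Kawamata--Viehweg theorem, $H^1(\cO(\pm D_{ij}))=0$ and
$h^0(\cO(K+D_{ij}))=g(D_{ij})$. From $g(D+D')=g(D)+g(D')+D\cdot D'-1$ we get
\begin{equation}\label{genus}
h^0(\cO(K+D_{ij}))\ \geq\ g(D_i)+\dots+g(D_{j-1}).
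\end{equation}
Choose the $Z_l$ general. By admissibility and \eqref{genus},
\begin{itemize}
\item[$(*)$] $Z_{i-1}\cup Z_i\cup Z_{i+1}$ imposes independent conditions on
$|K+D_i|$, and for $j\geq i+2$ the set $Z_{i-1}\cup Z_j$ imposes independent
conditions on $|K+D_{ij}|$.
\end{itemize}

Let $Z=\bigcup Z_l$ and $G=\bigoplus L_i\oplus\cO_Z[-1]$. Trivialize $K$ and the
$L_i$ along $Z$. An element $\xi\in\Ext^1(G,G)$ has components
$$u_{xi}\in\Hom(L_i,\cO_x)=\CC,\qquad v_{ix}\in\Ext^2(\cO_x,L_i)=\CC,\qquad
w_x\in T_xX\qquad(x\in Z).$$
Let $Q$ be the cone defined by $\xi\circ\xi=0$. By Serre duality its equations are
\begin{align}
\textstyle\sum_i u_{xi}v_{ix}&=0&&(x\in Z),\label{a}\\
\textstyle\sum_x v_{jx}u_{xi}\,\mathrm{ev}_x&=0\quad\text{in }
H^0(\cO(K+D_{ij}))^*&&(i<j).\label{b}
\end{align}
It contains the linear space $\Lambda$ of those $\xi$ that respect the filtration.
This space is defined by
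\begin{equation}\label{c}
u_{xi}=0\ \ (i\leq l),\qquad v_{jx}=0\ \ (j>l)\qquad\text{for }x\in Z_l.
\end{equation}

\begin{lemma}
The space $\Lambda$ is an irreducible component of $Q$.
\end{lemma}

\begin{proof}
It is enough to find a fibre of the coordinate projection $Q\to\Lambda$ that is a
single point. Take the point of $\Lambda$ where $v_{lx}=1$ and $u_{x,l+1}=1$ for
$x\in Z_l$, whenever these indices exist, and the other coordinates vanish. We
must prove \eqref{c} on the fibre over it.

For $x\in Z_l$, equation \eqref{a} reads $u_{xl}+v_{l+1,x}=0$, with one term
omitted if $l=0$ or $l=m$. Equation \eqref{b} reads
$$\sum_{x\in Z_{i-1}}v_{jx}\,\mathrm{ev}_x
+\sum_{l=i}^{j-1}\sum_{x\in Z_l}v_{jx}u_{xi}\,\mathrm{ev}_x
+\sum_{x\in Z_j}u_{xi}\,\mathrm{ev}_x=0.$$
We show by induction on $j-i$ that all its coefficients vanish. For $j=i+1$ this
follows from $(*)$. In particular $v_{i+1,x}u_{xi}=0$ for $x\in Z_i$, and with
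\eqref{a} this gives $u_{xi}=v_{i+1,x}=0$. For $j\geq i+2$ we already know that
$u_{xi}=0$ for $x\in Z_l$, $i\leq l<j$. So the middle sum disappears, and $(*)$
applies again. This yields all the equations \eqref{c}.
\end{proof}

The iterated extensions of the given factors, with the points allowed to move,
form a family over a smooth irreducible base $\Sigma$. Indeed $\Ext^{\geq2}$
vanishes from each factor to the earlier ones. So at each step the relative
$\Ext^1$ commutes with base change, and we pass to the total space of a vector
bundle surjecting onto it. The chains form a dense open subset of $\Sigma$. At the
point of the zero section that gives $G$, the image of the Kodaira--Spencer map
contains $\Lambda$.

Let $(S,0)$ be a smooth chart at $G$ of the stack of \cite{Li}, with
$T_0S=\Ext^1(G,G)$. It carries a complete family, which we may assume defined
over $k$. Its tangent cone lies in $Q$, because $\xi\circ\xi$ is the quadratic
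term of the Kuranishi map. An irreducible \'etale neighbourhood of $G$ in $\Sigma$
maps to $S$. Let $Y$ be the closure of its image, and let $S_1\supset Y$ be an
irreducible component of $S$. The tangent cones at $0$ satisfy
$$\Lambda\subset C_0Y\subset C_0S_1\subset Q.$$
By the lemma, $\Lambda$ is a component of $C_0S_1$, which has pure dimension
$\dim S_1$. So $\dim S_1=\dim\Lambda\leq\dim Y$, and $Y=S_1$. A very general chain
of the given type is therefore generic. \qed

\subsection{Proof of Theorem B}

Let $F$ be an admissible chain with $m\geq2$ and all $D_j\neq0$. Since
$z_1,z_{m-1}>0$, \eqref{genus} gives $z_0+z_m<h^0(\cO(K+D_{1m}))$. A non-zero
section vanishing on $Z_0\cup Z_m$ defines a map of rank one
$$F\longrightarrow\cI_{Z_m}^\vee\otimes L_m\longrightarrow
\cI_{Z_0}\otimes L_1(K)\longrightarrow F(K).$$
So $\Ext^2(F,F)\neq0$, which is why these chains do not appear in \cite{Dr}.
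Composing with $F(K)\to F$ gives an endomorphism of rank one, so $F$ is not simple.
Neither is $\cV_x$, because of the composite $\cV_x\to\cI_x\to\cO\to\cV_x$.

Now let $E$ be as in Theorem B, and choose a deformation $\cE$ with $E_\eta$
generic. Since $\Ext^{-1}(E,E)=0$, the $R$-module $\Hom(\cE,\cE)$ is torsion-free,
so $E_\eta\neq0$. By semicontinuity $E_\eta$ is simple. It is thus a shift of a
single object from the list in Theorem A, and this object is not a chain with
$m\geq2$.

Suppose that it is a sheaf supported on a $(-1)$-curve $e$, and contract $e$ to a
point. The maximal ideal of that point acts on the sheaf by nilpotent
endomorphisms, hence by zero. So the sheaf is a simple vector bundle on
$e\simeq\PP_1$, that is, a line bundle.

Finally, sheaves of kinds 1 and 2 are stable, and
$\cI_Z\otimes\cI_W^\vee\otimes L$ has the same class as the stable sheaf
$\cI_{Z\cup W}\otimes L$. \qed

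\begin{thebibliography}{99}
\bibitem{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the
compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), 1--12.
\bibitem{At} M. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London
Math. Soc. 7 (1957).
\bibitem{Br} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\CC\{x,y\}$},
Invent. Math. 41 (1977).
\bibitem{CH} I. Coskun, J. Huizenga, \emph{Existence of semistable sheaves on
Hirzebruch surfaces}, arXiv:1907.06739.
\bibitem{CHK} I. Coskun, J. Huizenga, J. Kopper, \emph{The cohomology of general
tensor products of vector bundles on $\PP^2$}, arXiv:2008.10695.
\bibitem{CBS} W. Crawley-Boevey, J. Schr\"oer, \emph{Irreducible components of
varieties of modules}, J. Reine Angew. Math. 553 (2002).
\bibitem{Dr} J.-M. Dr\'ezet, \emph{Fibr\'es prioritaires g\'en\'eriques instables
sur le plan projectif}, arXiv preprint, September 1997.
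\bibitem{DLP} J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et fibr\'es
exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem{EL} G. Ellingsrud, M. Lehn, \emph{Irreducibility of the punctual quotient
scheme of a surface}, Ark. Mat. 37 (1999).
\bibitem{Ha} B. Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer.
Math. Soc. 349 (1997).
\bibitem{HP} L. Hille, M. Perling, \emph{Tilting bundles on rational surfaces and
quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
\bibitem{HiLa} A. Hirschowitz, Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan
projectif}, Math. Ann. 297 (1993).
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Ka} V. Kac, \emph{Infinite root systems, representations of graphs and
invariant theory II}, J. Algebra 78 (1982).
\bibitem{KO} S. Kuleshov, D. Orlov, \emph{Exceptional sheaves on del Pezzo
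surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).
\bibitem{LZ} D. Levine, S. Zhang, \emph{Brill--Noether and existence of semistable
sheaves for del Pezzo surfaces}, arXiv:1910.14060.
\bibitem{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism},
J. Algebraic Geom. 15 (2006).
\bibitem{St} S. A. Str{\o}mme, \emph{Deforming vector bundles on the projective
plane}, Math. Ann. 263 (1983).
\bibitem{Wa} C. Walter, \emph{Components of the stack of torsion-free sheaves of
rank $2$ on ruled surfaces}, arXiv:alg-geom/9312011.
\end{thebibliography}

\end{document}
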